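# A norm-one proof of the Ingalls–Khalid congruence for Azumaya algebras

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Let $X$ be a smooth connected projective surface over an algebraically closed field $k$. An Azumaya algebra $A$ of degree $r$ on $X$ defines a $\mathrm{PGL}_r$-torsor. Its *underlying gerbe* $w(A)\in H^2(X,\mu_r)$ is the obstruction to lifting this torsor to $\mathrm{SL}_r$. We use flat cohomology, which agrees here with étale cohomology when $r$ is invertible in $k$.

**Theorem 1.** *If $A,A'$ are Azumaya algebras of degree $r$ on $X$ with $w(A)=w(A')$, then $2r$ divides $c_2(A)-c_2(A')$.*

I take this as the main theorem of Ingalls and Khalid [IK]. It is announced in their abstract and proved as Proposition 6.6. Equality of gerbes implies Morita equivalence.

Their abstract omits the gerbe hypothesis, but their proposition includes it, and it is necessary. On a K3 surface with a divisor $h$ of square $2$, the algebras $\mathcal End(\mathcal O^2)$ and $\mathcal End(\mathcal O\oplus\mathcal O(h))$ have $c_2=0$ and $c_2=-2$.

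**Corollary.** *Suppose $c_2\ge b$ for all Azumaya algebras of degree $r$ with gerbe $w(A)$. If $c_2(A)<b+2r$, then $c_2(A)$ is minimal among them.*

Indeed, a smaller value would be at most $c_2(A)-2r<b$. The properness statement in the abstract of [IK] is this corollary followed by the theorem they quote from Artin and de Jong, that the moduli space is proper at minimal $c_2$. That last deduction is unchanged.

**Earlier proofs.** The proof in [IK] rests on three results from the manuscript [AdJ]:

- the two algebras are related by an elementary transformation along a smooth curve;
- a formula gives the resulting change in $c_2$;
- another formula gives the change in the gerbe.

It then computes in the étale cohomology of the curve. Over $\mathbb C$, the congruence also follows from Woodward's topological classification of $PU(r)$-bundles on 4-complexes [Wo]. For complex K3 surfaces it follows from Yoshioka's integrality results for twisted sheaves [Yo]. These two routes do not cover the positive characteristics allowed in [IK].

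**What is new.** The proof in §2 chooses a rational section of norm one in a Morita bimodule and compares two lattices. It needs no elementary transformations, Bertini theorem, cohomology classes of curves, or topology. Beyond basic facts on torsors and simple algebras, it uses only Riemann–Roch and the Tsen–Lang theorem. It works in every characteristic, including those dividing $r$.

The paper [IK] has two other principal results: a derived equivalence (Theorem 5.8) and the identification of a moduli space (Theorem 4.7). Sections 3 and 4 give short proofs of these too. They are not needed for Theorem 1. Attributions and comparisons are from memory, as I could not search the literature.

## 2. Proof of Theorem 1

Put $K=k(X)$. The first lemma is classical (see [Se, II.4.5]), and the second is a standard kind of dévissage.

**Lemma A.** *The reduced norm $\mathrm{Nrd}:A_K^\times\to K^\times$ is surjective.*

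*Proof.* The Tsen–Lang theorem [La] says that a form of degree $d$ over $K$ in more than $d^2$ variables has a nontrivial zero. Write $A_K=\mathrm{Mat}_m(D)$ with $D$ a division algebra of degree $d$. For $f\in K^\times$, the equation $\mathrm{Nrd}_D(z)=ft^d$ has $d^2+1$ variables, so it has a nontrivial solution. Since $D$ is a division algebra, $t\ne0$. Then $\mathrm{diag}(z/t,1,\dots,1)$ has reduced norm $f$. ∎

**Lemma B.** *Let $T,T'$ be coherent torsion $A$-modules with the same $\mathcal O_X$-length at the generic point of every integral curve. Then $\chi(T)\equiv\chi(T')\pmod r$.*

*Proof.* Induct on the sum of these lengths. If it is zero, both modules have finite support. Any $A$-module of finite length has $\chi\equiv0$, because its composition factors are simple $\mathrm{Mat}_r(k)$-modules, of dimension $r$.

Otherwise choose a curve $C$ in the support, with generic point $\eta$. The ring $A_\eta$ has a unique simple module $S$, because $A\otimes k(\eta)$ is a simple algebra. Choose surjections $T_\eta\to S$ and $T'_\eta\to S$. Regard $S$ as a constant sheaf on $C$, and let $F,F'\subset S$ be the images of $T,T'$. Both have finite colength in $F+F'$, so $\chi(F)\equiv\chi(F')$. Now apply the induction hypothesis to the kernels of $T\to F$ and $T'\to F'$. ∎

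**Step 1: the bimodule.** Let $G=(\mathrm{SL}_r\times\mathrm{SL}_r)/\mu_r$, with $\mu_r$ embedded diagonally. This is a central extension of $\mathrm{PGL}_r\times\mathrm{PGL}_r$. Its kernel is identified with $\mu_r$ by $(\zeta,\zeta')\mapsto\zeta/\zeta'$. The obstruction to lifting the torsor of $(A,A')$ to $G$ is therefore $w(A)-w(A')=0$. Choose a lift, and use it to twist the three representations of $G$ on $\mathrm{Mat}_r$ given by
$$u\mapsto gug^{-1},\qquad u\mapsto g'ug'^{-1},\qquad u\mapsto gug'^{-1}.$$
We obtain $A$, $A'$, and an invertible $A$–$A'$-bimodule $P$. Three facts about matrices pass to these twists.

1. The representations have determinant one. So $\det A$, $\det A'$ and $\det P$ come with trivializations.
2. The function $\det u$ is invariant. So it defines a form $N:P\to\mathcal O_X$ of degree $r$ with $N(ap)=\mathrm{Nrd}(a)N(p)$. In the trivializations above, the linear map $a\mapsto ap$ has determinant $N(p)^r$.
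3. If $E,E'$ are the standard representations of the two factors, our representations are $E\otimes E^\vee$, $E'\otimes E'^\vee$ and $E\otimes E'^\vee$. So $P\otimes P^\vee\cong A\otimes A'$ as vector bundles.

All first Chern classes vanish by (1). Taking $c_2$ in (3) and dividing by $r^2$ gives $2c_2(P)=c_2(A)+c_2(A')$. Riemann–Roch reads $\chi=r^2\chi(\mathcal O_X)-c_2$ for each of the three bundles. Hence
$$c_2(A')-c_2(A)=2\bigl(\chi(A)-\chi(P)\bigr).\tag{$*$}$$

**Step 2: a section of norm one.** Since $K$ is infinite, some $p\in P_K$ has $N(p)\neq0$. By Lemma A, we may multiply $p$ by an element of $A_K^\times$ to arrange that $N(p)=1$. By (2), the map $a\mapsto ap$ is then an isomorphism $A_K\to P_K$ of determinant one.

Use this map to regard $A$ and $P$ as $A$-submodules of the same constant sheaf, and put $L=A\cap P$. At the generic point of any curve, $A$ and $P$ are lattices over a discrete valuation ring with the same top exterior power. So $A/L$ and $P/L$ have the same length there. Lemma B gives
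$$\chi(A)-\chi(P)=\chi(A/L)-\chi(P/L)\equiv0\pmod r.$$
Together with $(*)$, this proves Theorem 1. ∎

## 3. The derived equivalence

The equivalence in this section is due to Mukai [Mu] and, in the twisted case, Căldăraru [Ca]. The method is that of Mukai and Bridgeland, and I claim no novelty for it.

For an Azumaya algebra $B$ on a projective K3 surface $Y$, let $D(Y,B)$ be the bounded derived category of coherent left $B$-modules. Let $S_y$ be the simple module at $y$. We use the standard duality formalism [Ca]: the Serre functor is $[2]$, and integral functors have right adjoints. Between two such categories, a right adjoint is therefore also a left adjoint.

The $S_y$ form a *spanning class*: every nonzero object has nonzero maps to and from shifts of them. Indeed, its top cohomology sheaf has a simple quotient, and Serre duality gives the other direction.

The category is also indecomposable. In an orthogonal decomposition, a nonzero summand of $B$ is locally free over $\mathcal O_Y$, so it maps nontrivially to every $S_y$. Thus all the $S_y$ lie in one factor, and the other factor is zero.

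We use two formal results [Br, Theorems 2.3 and 3.3] about an exact functor with both adjoints:

- It is fully faithful if it is bijective on all Ext groups between members of a spanning class.
- It is then an equivalence if its source is nonzero, its target is indecomposable, and its adjoints agree.

**Lemma C.** *Let $\Phi:D(Y,B)\to D(Z,A)$ be an integral functor between two such categories. Suppose the $F_y=\Phi(S_y)$ are sheaves and that:*

*(a) $\mathrm{Hom}(F_y,F_{y'})$ is $k$ for $y=y'$ and zero otherwise;*

*(b) $\chi(F_y,F_{y'})=0$ for all $y,y'$;*

*(c) $\Phi$ is injective on each $\mathrm{Ext}^1(S_y,S_y)$.*

*Then $\Phi$ is an equivalence.*

*Proof.* By (a), (b) and Serre duality, $\mathrm{Ext}^*(F_y,F_{y'})$ vanishes for $y\ne y'$ and has dimensions $1,2,1$ for $y=y'$. The same holds for the $S_y$.

The ring map $\mathrm{Ext}^*(S_y,S_y)\to\mathrm{Ext}^*(F_y,F_y)$ is bijective in degree $0$, and in degree $1$ by (c). By Serre duality, products of degree-one classes span $\mathrm{Ext}^2(F_y,F_y)$. So the map is bijective in degree $2$ too, and the two formal results apply. ∎

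**Theorem 2** ([IK, Theorem 5.8]). *Let the K3 surface $M$ be a moduli space of stable sheaves $E_m$ with fixed Mukai vector on a K3 surface $X$. Let $\mathcal E$ be a quasi-universal sheaf and put $B=\pi_{M*}\mathcal End(\mathcal E)$. Then $D(M,B)\simeq D(X)$.*

*Proof.* Étale locally on $M$ we have $\mathcal E=\mathcal U^{\oplus n}$ with $\mathcal U$ universal, and hence $B=\mathrm{Mat}_n(\mathcal O)$. So the functor
$$R\pi_{X*}(\pi_M^*(-)\otimes_B\mathcal E):D(M,B^{\rm op})\to D(X)$$
sends $S_m$ to $E_m$. On $\mathrm{Ext}^1$ it induces the Kodaira–Spencer isomorphism $T_mM\to\mathrm{Ext}^1(E_m,E_m)$, which gives (c). Stability gives (a). For (b), we have $\chi(E_m,E_{m'})=\chi(E_m,E_m)=1-2+1=0$.

Lemma C now applies. Conjugating by the dualities $R\mathcal Hom_{\mathcal O}(-,\mathcal O)$ replaces $B^{\rm op}$ by $B$. ∎

## 4. The explicit equivalence and the moduli space

Assume $\operatorname{char}k\ne2$. Let $q=a_0q_0+a_1q_1+a_2q_2$ be a net of quadratic forms on $V=k^6$ with smooth discriminant sextic. The nets obtained from theta characteristics in [IK] are of this kind. Let $\phi:M\to\mathbb P^2$ be the double cover branched along the sextic, and let $X\subset\mathbb P(V)$ be the base locus.

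The derivative of the determinant vanishes at a form of corank at least two. At a form of corank one, it is proportional to evaluation at the vertex. So each quadric in the net has corank at most one and is smooth along $X$. In particular, $X$ is a smooth K3 surface.

The even and odd Clifford sheaves on $\mathbb P^2$ are
$$\mathcal C_0=\bigoplus_i\wedge^{2i}V\otimes\mathcal O(-i),\qquad \mathcal C_1=\bigoplus_i\wedge^{2i+1}V\otimes\mathcal O(-i).$$
Locally $q=q'\perp\langle t\rangle$ with $q'$ nondegenerate of rank five. Then $\mathcal C_0=\mathrm{Cl}_0(q')\otimes\mathcal O[z]$, where $z$ is the product of an orthogonal basis and $z^2=-\det q$. Since $\mathrm{Cl}_0(q')$ is Azumaya, $\mathcal C_0=\phi_*A$ for an Azumaya algebra $A$ of degree four on $M$. We identify $\mathcal C_0$-modules with $A$-modules.

For $x\in X$, represented by a vector, let $x^\perp\subset V\otimes\mathcal O_{\mathbb P^2}$ be its orthogonal bundle. Put
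$$W_x=x^\perp/x,\qquad B_x=\mathrm{Cl}_0(W_x),\qquad I_x=\mathcal C_0x\subset\mathcal C_1 .$$

**Theorem 3** (cf. [IK, Theorem 4.7]).

1. *The $B_x$ form a family of degree-two Azumaya algebras on $M$, Morita equivalent to $A$, with $\chi=0$ and $c_2=8$.*
2. *The family $I_x$ induces an equivalence $D(X)\simeq D(M,A)$.*
3. *Let $\mathcal M$ be the stack of degree-two Azumaya algebras on $M$ with $c_2=8$ and the gerbe of the $B_x$. Then $x\mapsto B_x$ is an open immersion $X\to\mathcal M$. It is an isomorphism if $[A]\ne0$ in $\mathrm{Br}(M)$.*

The gerbe is independent of $x$ because $X$ is connected. The condition $[A]\neq0$ says that the $B_x$ are generically division algebras, as they are taken to be in [IK, §4].

An equivalence as in (2) is also a case of Kuznetsov's theorem [Ku]. Clifford ideals such as $I_x$ appear in [Ad], and Step 5 below is Mukai's orthogonality argument. The simplification is Step 2, which recovers $x$ from the unique section of $I_x$. It replaces the Brauer–Severi computation and the use of Newstead's theorem in [IK].

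*Proof.* **Step 1: endomorphisms.** Vectors in $x^\perp$ anticommute with $x$, and $x^2=0$. So $B_x$ acts on $I_x$ by right multiplication.

Locally on $X\times\mathbb P^2$, choose an isotropic vector $x'$ with $xx'+x'x=1$. Then $V\otimes\mathcal O=W_x\perp\langle x,x'\rangle$, and $e=xx'$ is idempotent. Right multiplication by $x'$ identifies $I_x$ with $\mathcal C_0e$, with inverse right multiplication by $x$. Also, $I_x=\mathcal C_1x'x$ is a direct summand of $\mathcal C_1$. So the $I_x$ form a flat family of locally projective $A$-modules, compatible with base change.

Since $exe=ex'e=0$, we have $e\mathcal C_0e=\mathrm{Cl}_0(W_x)e$. Therefore
$$\mathcal End_A(I_x)=B_x^{\rm op}.$$
This makes $B_x$ an Azumaya algebra on $M$ of degree two, Morita equivalent to $A$.

The three polar forms $q_i(x,-)$ are independent, so the Euler sequence gives $W_x\cong\Omega^1(1)\oplus\mathcal O^2$. Thus
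$$\phi_*B_x\cong\mathcal O\oplus(\wedge^2W_x)(-1)\oplus(\wedge^4W_x)(-2)\cong(\Omega^1)^{\oplus2}\oplus\bigoplus_{i=0}^3\mathcal O(-i).$$
The cohomology of $B_x$ therefore has dimensions $1,2,1$. Hence $\chi=0$, and $c_2=8$ by Riemann–Roch. This proves (1).

**Step 2: recovering the point.** Let $R=k$ or $k[\epsilon]/(\epsilon^2)$, and let $x,y\in X(R)$. A global section of $I_y$ is a vector $v\in H^0(\mathcal C_1\otimes R)=V\otimes R$, and it satisfies $vy=0$. Then $v\wedge y=0$, so $H^0(I_y)=Ry$.

A homomorphism $f:I_x\to I_y$ is therefore determined by $f(x)=\lambda y$ with $\lambda\in R$. For every $v\in V$ we have, locally,
$$0=f(vx\cdot x)=\lambda\,vxy.$$
Taking top-degree components gives $\lambda\, v\wedge x\wedge y=0$ for all $v$, so $\lambda\,x\wedge y=0$.

If $f$ is an isomorphism, or if $R=k$ and $f\ne0$, then $\lambda$ is a unit. In either case $x=y$ in $X(R)$ and $f$ is a scalar.

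**Step 3: the equivalence.** Apply Lemma C to the integral functor with $\mathcal O_x\mapsto I_x$. Step 2 with $R=k$ gives (a). Step 2 with $R=k[\epsilon]/(\epsilon^2)$ shows that the Kodaira–Spencer map is injective, which is (c). By flatness, $\chi(I_x,I_y)=\chi(B_x)=0$, which is (b). This proves (2).

**Step 4: the open immersion.** Let $x,y\in X(R)$, with $R$ as in Step 2. An isomorphism $B_x\cong B_y$ makes $I_x$ and $I_y$ rank-eight modules over the same degree-eight Azumaya algebra $A\otimes B_x^{\rm op}$. So it is induced by an isomorphism $I_x\cong I_y\otimes\mathcal L$ for a line bundle $\mathcal L$.

Comparing first Chern classes shows that $\mathcal L|_M$ is numerically trivial, hence trivial since $M$ is a K3 surface. As $H^1(\mathcal O_M)=0$, the bundle $\mathcal L$ is itself trivial. By Step 2, $x=y$ and the algebra isomorphism is the identity.

Thus $X\to\mathcal M$ is injective on points and tangent vectors, and the $B_x$ have no nontrivial automorphisms. Deformations of $B_x$ are governed by the groups $H^i(B_x/\mathcal O_M)$, which have dimensions $0,2,0$. So $\mathcal M$ is smooth of dimension two at $B_x$. The map is therefore an étale monomorphism, that is, an open immersion.

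**Step 5: surjectivity.** Suppose $[A]\ne0$, and let $B'\in\mathcal M(k)$. Fix $x_0\in X$. Step 1 of §2 gives an invertible $B_{x_0}$–$B'$-bimodule $P$ with $c_1(P)=0$, and $(*)$ gives $\chi(P)=0$.

Put $I'=I_{x_0}\otimes_{B_{x_0}}P$, so that $\mathcal End_A(I')=B'^{\rm op}$. The bundles $P_x=\mathcal Hom_A(I_x,I')$ are deformations of $P$, so they all have $c_1=0$ and $\chi=0$.

By (2), $\mathrm{Ext}^*(I_x,I')\ne0$ for some $x$. Since $\chi=0$, either $\mathrm{Hom}$ or $\mathrm{Ext}^2$ is nonzero. By Serre duality there is a nonzero map $f$ between $I_x$ and $I'$, in one direction or the other.

The generic stalks of both modules are simple, because their endomorphism rings are nonsplit quaternion algebras. So $f$ is generically bijective. The Morita equivalence $\mathcal Hom_A(I_x,-)$ turns $f$ into a generically bijective map between vector bundles with $c_1=0$. The determinant of such a map vanishes nowhere. Hence $f$ is an isomorphism and $B'\cong B_x$. ∎
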